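# Tight Competitive Ratios for Dynamic Pricing with Impatient Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online pricing of an item in unlimited supply, when each bidder stays for a window of time and buys at the first price she can afford. For values in $[1,h]$, Bansal et al. (2010) placed the deterministic competitive ratio between $\Omega(\sqrt{\log h})$ and $O(\log h)$, and the randomized ratio between $\Omega(\sqrt{\log\log h/\log\log\log h})$ and $O(\log\log h)$. We close both gaps. The deterministic ratio is $(1+o(1))\ln h/\ln\ln h$, and the randomized ratio is $\Theta(\log\log h)$. Our bounds extend to arbitrary sets of values, and our policies attain them without being told when bidders will leave. Finally, for the variant in which a bidder pays the lowest price in her window, we raise the randomized lower bound to $\Omega(\sqrt{\log h})$ and show that it is tight for nested windows.

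**Key words:** online algorithms, competitive ratio, dynamic pricing, patient customers

## 1. Introduction

A customer who finds an item too expensive need not leave at once. She may watch the price for a while, and buy as soon as it drops to a level she can afford. A firm facing such customers can price-discriminate by marking down gradually. However, it posts only one price at a time. Cutting the price to catch customers who are about to leave also gives a discount to every waiting customer who would have paid more.

Bansal, Chen, Cherniavsky, Rudra, Schieber, and Sviridenko (2010) introduced the competitive analysis of this tradeoff, calling the customers *impatient bidders*. They solved the offline problem in polynomial time. For the online problem, their upper and lower bounds were roughly quadratically apart, both with and without randomization. To our knowledge, neither gap has been narrowed since the conference version of their paper in 2007. Our goal is to determine both competitive ratios.

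### 1.1 Model with Impatient Bidders

Let $\mathcal P\subset(0,\infty)$ be a known compact set of possible values. An *instance* is a finite collection of bidders. Bidder $i$ has a value $v_i\in\mathcal P$ and a *window* of periods $\{s_i,\dots,e_i\}$, whose length is $\ell_i=e_i-s_i+1$.

In each period $t=1,2,\dots$, the firm posts a price $p_t\in(0,\infty]$. Bidder $i$ buys one unit in the first period of her window with $p_t\le v_i$, if there is one, and pays $p_t$. She is *waiting* in period $t$ if $t$ lies in her window and she has not bought earlier.

An *online algorithm* chooses $p_t$ knowing $(s_i,e_i,v_i)$ for the bidders with $s_i\le t$. It is *departure-oblivious* if it uses no advance knowledge of $e_i$, and only notices that a bidder has left once she is gone.

Let $\mathsf{ALG}$ denote the algorithm's revenue, and $\mathsf{OPT}$ the revenue of the best price sequence in hindsight. The algorithm is *$c$-competitive* if $c\cdot\mathbb E[\mathsf{ALG}]\ge\mathsf{OPT}$ on every instance. The *competitive ratio* is the infimum of the achievable values of $c$.

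Our bounds depend on $\mathcal P$ through the parameter of Ball and Queyranne (2009).

**Definition 1.** Let
$$q=q(\mathcal P)=\sup\Big\{1+\sum_{j=1}^{m-1}\Big(1-\frac{r_{j+1}}{r_j}\Big):\ r_1>\dots>r_m\text{ in }\mathcal P\Big\}.$$

If $\mathcal P$ is finite, the supremum is attained by listing all of $\mathcal P$. We have $q([1,h])=1+\ln h$ and $q(\{1,\dots,h\})=\sum_{j=1}^h1/j$.

### 1.2 Outline of Results

1. In **Section 3**, we show that the deterministic competitive ratio is $(1+o(1))\,q/\ln q$ as $q\to\infty$, uniformly over all sets $\mathcal P$.
2. In **Section 4**, we show that the randomized competitive ratio is $\Theta(\log q)$. If windows are known to have length at most $\Delta$, it is $\Theta(\log\min\{q,\Delta\})$, for $q,\Delta\ge2$.

Both upper bounds are attained by departure-oblivious algorithms, while both lower bounds hold even when departures are announced. For $\mathcal P=[1,h]$, the comparison is as follows.

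| | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Deterministic | $\Omega(\sqrt{\log h})$ | $O(\log h)$ | $(1+o(1))\frac{\ln h}{\ln\ln h}$ |
| Randomized | $\Omega\Big(\sqrt{\frac{\log\log h}{\log\log\log h}}\Big)$ | $O(\log\log h)$ | $\Theta(\log\log h)$ |

In **Section 5**, we turn to the *envy-free* variant, where a bidder pays the lowest price in her window. We determine its randomized ratio up to a constant factor for nested windows. For arbitrary windows we improve the lower bound, but do not close the gap.

## 2. Literature Review

In operations research, impatient bidders go by the name of *patient customers*. Liu and Cooper (2015) and Lobel (2020) compute optimal policies for them under known demand. Customers who wait for the lowest price are studied by Guruswami et al. (2005) and Besbes and Lobel (2015). The work closest to ours is Bansal et al. (2010), whose models and benchmark we adopt. Below we relate our techniques to three other lines of work.

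**Impatient bidders vs. price-skimming.** When customers cannot wait, $q$ is the optimal ratio for booking limits (Ball and Queyranne 2009) and for price-skimming (Eren and Maglaras 2010). Their benchmarks charge each accepted customer her full value. Our benchmark must also post one price per period, which is why ratios far below $q$ are possible.

**Tracking a bound vs. tracking the optimum.** The threat-based policies of El-Yaniv et al. (2001) and the valuation tracking procedure of Ma, Simchi-Levi, and Teo (2021) take the most conservative action that earns a fixed fraction of each increase in the offline optimum. Our deterministic policy uses this principle. The difference is that it tracks an upper bound on the optimum which depends on the policy's own prices.

**Pricing vs. preemptive scheduling.** A markdown resembles a long job that is interrupted by any lower price. For jobs of length at most $k$, deterministic ratios of order $k/\log k$ are known, with lower bounds built from exponentially growing weights (Ting 2008, Dürr et al. 2012). Our weights grow across prices rather than over time. Square-root lower bounds for randomized algorithms appear in Canetti and Irani (1998), and Bansal et al. (2010) derive theirs from random trees of nested windows. We use such a tree in Section 5. The tight bound in Section 4 instead uses overlapping windows and heavy-tailed gaps between arrivals.

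## 3. Deterministic Algorithms

Fix a run of an algorithm. We use the following notation for period $t$:

- $N_t(p)$: the number of waiting bidders with value at least $p$;
- $S_t(p)$: the total value of those bidders;
- $M_t=\max_p pN_t(p)$: the largest revenue immediately available.

### 3.1 Why Simple Policies Fail

**Attempt 1: Post the highest waiting value.** This never gives a discount. However, one high-value arrival per period makes it ignore arbitrarily many low-value bidders with one-period windows.

**Attempt 2: Maximize immediate revenue.** Suppose that each period brings a crowd with very long windows. Let all prices in a finite set $\mathcal P$ earn nearly the same revenue from it, with the lowest price slightly ahead. The policy then collects about $1/q$ of the total value. The optimum waits and collects all of it in one final markdown.

**Our procedure: Charge for both losses.** Attempt 1 forgoes $M_t$, while Attempt 2 uses up $S_t(p_t)$ too cheaply. Together, these two quantities account for everything the optimum can earn.

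**Lemma 1.** *On any run of any algorithm, $\mathsf{OPT}\le\sum_t\big(M_t+S_t(p_t)\big)$.*

We therefore look for a price whose revenue is a fixed fraction of $M_t+S_t(p)$.

### 3.2 Tracking Procedure and Analysis

Let $\rho\ge1$ be the solution to $\rho\ln\rho=q-1$. For $\mathcal P=[1,h]$, this reads $\rho^\rho=h$.

> **Algorithm 1.** In period $t$, post $\infty$ if nobody is waiting. Otherwise, post the highest waiting value $p$ that satisfies
> $$(1+\rho)\,pN_t(p)\ \ge\ M_t+S_t(p).\tag{1}$$

To illustrate, let $\mathcal P=\{1,2,4\}$, so that $q=2$ and $1+\rho\approx2.76$. Suppose that one bidder of value 4, three of value 2, and seven of value 1 are waiting. The prices $4,2,1$ earn $4,8,11$, and the right-hand sides of (1) are $15,21,28$. Price 4 fails the test and price 2 passes it, so the algorithm posts 2.

The main point is that the algorithm is well-defined. If every price failed, revenue would have to grow so slowly as the price falls that it could never reach $M_t$.

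**Lemma 2.** *Whenever some bidder is waiting, some waiting value satisfies (1).*

Lemmas 1 and 2 are proved in Appendix A. Summing (1) over time gives the following theorem.

**Theorem 1.** *Algorithm 1 is departure-oblivious and $(1+\rho)$-competitive, where $1+\rho=(1+o(1))\,q/\ln q$.*

### 3.3 Matching Lower Bound

The adversary maintains a crowd of long-lived bidders and replaces each one who buys. In every period it also sends low-value bidders who leave immediately. The crowd is shaped so that high prices earn little compared to the short-lived bidders, and low prices earn little compared to the value they use up.

**Theorem 2.** *Let $\mathcal P$ be finite, and let $a\ge1$ and $\varepsilon\in(0,1)$ satisfy $(a+1)\ln(3a/\varepsilon^2)\le q-1$. Then no deterministic algorithm is better than $a/(1+\varepsilon)^2$-competitive.*

The proof is in Appendix B. For large $q$, we may take
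$$\varepsilon=\frac1{\ln q},\qquad a=\frac{q-1}{\ln(3q\ln^2q)}-1.$$
An infinite $\mathcal P$ has a finite subset with parameter at least $q-1$, to which the theorem applies. Hence Algorithm 1 has the optimal leading constant.

**Corollary 1.** *The deterministic competitive ratio is $(1+o(1))\,q/\ln q$.*

## 4. Randomized Algorithms

In this section, windows have length at most a known $\Delta\le\infty$. We first group the values.

**Definition 2.** Let $y_1=\min\mathcal P$, and let $y_{k+1}=\min\{v\in\mathcal P:v\ge2y_k\}$ for as long as this set is nonempty. This yields $y_1<\dots<y_L$. Bidder $i$ has *level* $k_i=k$ and *weight* $w_i=y_k$ if $v_i\in[y_k,2y_k)$.

We have
$$q/2\le L\le2q.\tag{2}$$
Indeed, the sequence $y_L,\dots,y_1$ shows that $q\ge1+(L-1)/2$. Conversely, take any sequence in Definition 1. The steps within one level contribute at most $\ln2$ in total. At most $L-1$ steps change level, and each contributes less than 1. Thus $q\le(1+\ln2)L$.

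### 4.1 Lower Bound using Heavy-tailed Gaps

Bidders arrive in rounds, separated by random gaps. For each length $\ell=1,4,16,\dots$, a round offers a markdown that takes $\ell$ periods and earns about $\sqrt\ell$. A gap lasts at least $\ell$ periods with probability $1/\sqrt\ell$. The optimum picks the markdown that fits the gap, and so gains a constant in expectation from every length. An online algorithm gains only a constant overall, because starting a short markdown spoils all the longer ones.

**Definition 3.** Let $K\ge0$ be an integer with $2\cdot8^K\le L$ and $4^K\le\Delta$, and let $n=2^K$. Rescale the currency so that $y_L\le2^{-K}$. The random instance is as follows.

- The gaps $G_1,\dots,G_n\in\{1,4,\dots,4^K\}$ are independent, with $\Pr[G_u\ge4^c]=2^{-c}$ for $c=0,\dots,K$. Round $u$ starts in period $\tau_u=1+G_1+\dots+G_{u-1}$.
- For each round $u$ and each *class* $c=0,\dots,K$, there are $4^c$ *batches* with window $\{\tau_u,\dots,\tau_u+4^c-1\}$.
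- There are at most $2\cdot8^K$ batches in all. Each is assigned its own value from $\{y_1,\dots,y_L\}$ in advance. Every batch of a higher class gets a higher value than every batch of a lower class, regardless of round.
- A class-$c$ batch with value $y$ consists of $\lceil2^{-c}/y\rceil$ identical bidders. Its total value therefore lies in $[2^{-c},2^{1-c}]$.

**Lemma 3.** *On this instance, $\mathbb E[\mathsf{OPT}]\ge n(K/2+1)$, while every deterministic online algorithm has $\mathbb E[\mathsf{ALG}]\le10n$.*

We prove Lemma 3 in Appendix C, and combine it with Yao's principle (Yao 1977) to obtain our bound.

**Theorem 3.** *No randomized algorithm is better than $\frac1{60}\log_2\min\{q,\Delta\}$-competitive.*

### 4.2 Matching Algorithm without Departure Times

For $\mathcal P=[1,h]$ and $\Delta=\infty$, Theorem 3 already matches the upper bound of Bansal et al. (2010). Their algorithm picks a random scale of window lengths and marks down through the most profitable levels at that scale, which uses the departure times. We keep their random choice of scale and show that departure times are unnecessary.

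For a set $X$ of bidders, let $w_k(X)$ be the total weight of its members at level $k$. Let $\mathrm{top}_b(X)$ be the sum of the $b$ largest of $w_1(X),\dots,w_L(X)$, or of all of them if $b\ge L$. From now on, let $K=\lceil\log_2\min\{L,\Delta\}\rceil$.

> **Algorithm 2.** Run one of the following $K+2$ policies, chosen uniformly at random.
>
> *Myopic.* In every period, post a price that earns $M_t$.
>
> *Sweep$(c)$, for $c=0,\dots,K$.* Let $b=2^c$, and divide time into consecutive blocks $B_1,B_2,\dots$ of $b$ periods. Pick a random residue modulo 3. For each $j$ with that residue:
> 1. In the first period of $B_{j+2}$, let $X$ be the waiting bidders who arrived in $B_j$. If $X$ is empty, skip this $j$. Otherwise, set $\theta=\mathrm{top}_b(X)/(8b)$.
> 2. In each period of $B_{j+2}$, post $y_k$ for the highest level $k$ at which the members of $X$ still waiting have total weight at least $\theta$.
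>
> Whenever no price is specified, post $\infty$.

A sweep can be misled by bidders who inflate $\theta$ and then leave. However, such bidders have stayed long enough to count at a smaller scale, which lets us charge the loss to that scale. To make this precise, define the following sums over the blocks $B$ of length $b=2^c$:
$$F_c(\lambda)=\sum_B\mathrm{top}_b\big(\{i:s_i\in B,\ \ell_i\ge\lambda b\}\big),\qquad A=F_0(1),\qquad F=\sum_{c=0}^KF_c(4).$$

**Lemma 4.** $\mathsf{OPT}\le12A+36F$.

**Lemma 5.** *The expected revenues of the $K+2$ policies sum to at least $\frac{63}{64}A+\frac1{48}F$.*

Both lemmas are proved in Appendix D. Together, they show that this sum is at least $\mathsf{OPT}/1728$. We have not tried to optimize the constant.

**Theorem 4.** *Algorithm 2 is departure-oblivious and $1728(K+2)$-competitive.*

Theorems 3 and 4, together with (2), settle the randomized case.

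**Corollary 2.** *For $q,\Delta\ge2$, the randomized competitive ratio is $\Theta(\log\min\{q,\Delta\})$.*

## 5. Extension to Envy-free Bidders

In the envy-free model, bidder $i$ pays the lowest price posted in her window, provided that it is at most $v_i$. Bansal et al. (2010) place the randomized competitive ratio between $\Omega(\sqrt{\log h/\log\log h})$ and $O(\log h)$.

Call an instance *nested* if $s_i\le s_j\le e_i$ implies $e_j\le e_i$ for all bidders $i,j$. In particular, bidders who arrive together leave together.

**Theorem 5.** *In the envy-free model:*

*(a) no randomized algorithm is better than $\sqrt q/12$-competitive, even on nested instances;*

*(b) some randomized algorithm is $8\sqrt q$-competitive on nested instances;*

*(c) some randomized algorithm is $4(8\sqrt q+1)(1+\log_2\Delta)$-competitive on all instances with windows of length at most $\Delta$.*

The square root has a simple explanation. If the bidders have total weight $W$, then a fixed price earns $\Omega(W/q)$. Against a known distribution of nested instances, following a random quantile of the optimum's price earns $\Omega(\mathsf{OPT}^2/W)$. The better of the two earns $\Omega(\mathsf{OPT}/\sqrt q)$.

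The proof is in Appendix E. Parts (b) and (c) use the minimax theorem, and we make no claim about their running time.

## 6. Conclusion

We have determined the competitive ratio of pricing for impatient bidders, with the exact leading constant for deterministic algorithms and up to a constant factor for randomized ones. Randomization improves the ratio exponentially, whereas advance knowledge of departures does not change its order.

We end with two open questions. First, what is the leading constant of the randomized ratio? Second, the envy-free ratio for arbitrary windows still lies between $\Omega(\sqrt{\log h})$ and $O(\log h)$. Theorem 5 shows that a substantially stronger lower bound would need windows that cross and whose lengths span many scales.

---

# E-Companion

## Appendix A: Full Proof of Theorem 1

**Proof of Lemma 1.** Fix an optimal price sequence, and consider a bidder who buys from it in period $t$. In the algorithm's run, she is either waiting in period $t$ or has bought earlier.

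Bidders of the first kind pay the optimum at most $M_t$ in total during period $t$. Bidders of the second kind pay at most their values. The values of all bidders who ever buy from the algorithm sum to $\sum_tS_t(p_t)$. ∎

**Proof of Lemma 2.** We drop the subscript $t$. Let $x_1>\dots>x_m$ be the distinct waiting values, and define
$$H_j=M+S(x_j)-x_jN(x_j)=M+\sum_{i\text{ waiting}}(v_i-x_j)^+.$$
Then $H_1=M$ and $H_{j+1}=H_j+(x_j-x_{j+1})N(x_j)$.

Suppose that (1) fails at every $x_j$, meaning that $\rho\,x_jN(x_j)<H_j$ for all $j$. Then
$$H_{j+1}\le H_j\Big(1+\frac{1-x_{j+1}/x_j}{\rho}\Big).$$
By Definition 1, it follows that $H_j\le Me^{(q-1)/\rho}=\rho M$ for all $j$. However, some $j$ has $x_jN(x_j)=M$, and failure at this $j$ gives $H_j>\rho M$. This is a contradiction. ∎

**Proof of Theorem 1.** By Lemma 2, the revenue in each period $t$ is at least $(M_t+S_t(p_t))/(1+\rho)$. Sum over $t$ and apply Lemma 1. The algorithm reads only the values of the waiting bidders, so it is departure-oblivious. Finally, $\rho\ln\rho=q-1$ implies $\rho=(1+o(1))\,q/\ln q$. ∎

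## Appendix B: Proof of Theorem 2

Write $\mathcal P=\{r_1>\dots>r_m\}$, rescaled so that $r_1=1$, and let $q_j=1-r_{j+1}/r_j$ for $j<m$. Define
$$g_1=1,\qquad g_{j+1}=g_j(1+q_j/a),\qquad n_j=\lceil g_j/r_j\rceil.$$
Since $\ln(1+q_j/a)\ge q_j/(a+1)$, we have $g_m\ge e^{(q-1)/(a+1)}\ge3a/\varepsilon^2$.

The $n_j$ are nondecreasing. Hence there is a *crowd* of bidders in which, for every $j$, exactly $n_j$ have value at least $r_j$. Let $S_j$ be the total value of these $n_j$ bidders. Then
$$S_j\ge\sum_{k<j}(r_k-r_{k+1})n_k\ge\sum_{k<j}q_kg_k=a(g_j-1),$$
and therefore
$$r_jn_j\le g_j+1\le2+S_j/a.\tag{3}$$

Fix a deterministic algorithm and a horizon $T$. The instance has two kinds of bidders.

- The crowd arrives in period 1. Each member who buys in a period $t<T$ is replaced in period $t+1$ by a new member of the same value. All members have $e_i=T+m$.
- In each period $t\le T$, there arrive $\lfloor\varepsilon n_m\rfloor$ *urgent* bidders with value $r_m$ and window $\{t\}$.

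Let $V=r_m\lfloor\varepsilon n_m\rfloor$. Then $V\le\varepsilon r_mn_m$ and $V\ge\varepsilon g_m-1\ge2a/\varepsilon$.

Let $D_t$ be the total value of the crowd members who buy in period $t\le T$. If there is a sale in that period, let $r_j$ be the lowest value in $\mathcal P$ that is at least $p_t$. Then $D_t=S_j$, and urgent bidders buy only if $j=m$. By (3), the period's revenue is at most
$$(1+\varepsilon)r_jn_j\le(1+\varepsilon)\Big(2+\frac{D_t}a\Big)\le\frac{1+\varepsilon}a(\varepsilon V+D_t).$$
After period $T$, the algorithm earns at most $S_m$.

Posting $r_m$ throughout shows that $\mathsf{OPT}\ge TV$. Alternatively, posting $\infty$ through period $T$ and then $r_1,\dots,r_m$ charges every crowd member her value, so $\mathsf{OPT}\ge\sum_tD_t$. Consequently,
$$\mathsf{ALG}\le\frac{(1+\varepsilon)^2}a\,\mathsf{OPT}+S_m.$$
As $T\to\infty$, $\mathsf{OPT}$ grows without bound while $S_m$ is fixed. ∎

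## Appendix C: Proofs from Section 4.1

**Proof of Lemma 3.** If $G_u=4^c$, the offline firm can spend periods $\tau_u,\dots,\tau_u+G_u-1$ posting the values of round $u$'s class-$c$ batches in decreasing order. Each of these batches pays its full value, for a total of at least $2^c$. The bound on $\mathbb E[\mathsf{OPT}]$ follows because
$$\mathbb E\big[\sqrt{G_u}\big]=\sum_{c<K}2^{-c-1}2^c+2^{-K}2^K=K/2+1.$$

Now fix a deterministic algorithm and a round $u$, and condition on $G_1,\dots,G_{u-1}$. Consider the hypothetical run in which nobody arrives after period $\tau_u$. Let $R_z$ be its revenue in period $\tau_u+z$, for $z\ge0$. We claim that there is a class $c$ with
$$R_z\le4\cdot2^{-c}\cdot\mathbb 1[z<4^c]\quad\text{for all }z\ge0.\tag{4}$$

This is trivial if there are no sales. Otherwise, for each $z$ with a sale, let $c_z$ be the lowest class that buys. We make two observations.

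- Every batch that buys has total value at most $2^{1-c_z}$. The values of distinct batches differ by a factor of at least 2. So, in increasing order of value, these batches pay at most the fractions $1,\frac12,\frac14,\dots$ of their total values. Hence $R_z\le4\cdot2^{-c_z}$.
- All waiting batches of classes above $c_z$ buy, and nobody else arrives. Hence $c_z$ is nonincreasing in $z$.

Let $z^*$ correspond to the last sale, and let $c=c_{z^*}$. Every class-$c$ batch in this run arrived by period $\tau_u$, so $z^*<4^c$. This proves (4).

For $u<n$, the true run agrees with the hypothetical one for all $z<G_u$. Moreover, $G_u$ is independent of the conditioning, which determines the $R_z$. The conditional expected revenue from periods $\tau_u,\dots,\tau_{u+1}-1$ is therefore
$$\sum_{z\ge0}R_z\Pr[G_u>z]\le4\cdot2^{-c}\Big(1+\sum_{d=1}^c(4^d-4^{d-1})2^{-d}\Big)\le4\cdot2^{-c}\cdot\frac32\,2^c=6.$$
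From period $\tau_n$ onward, (4) bounds the revenue by $4\cdot2^c\le4n$. The total is at most $10n$. ∎

**Proof of Theorem 3.** The bound of $10n$ extends to randomized algorithms by averaging. So no algorithm is better than $(K+2)/20$-competitive.

Let $\Lambda=\min\{q,\Delta\}$. The theorem is trivial if $\Lambda<4$. Otherwise, $K=\lfloor\log_8(\Lambda/4)\rfloor$ meets the conditions of Definition 3 by (2), and $K+2\ge\log_8\Lambda=\frac13\log_2\Lambda$. ∎

## Appendix D: Proofs from Section 4.2

We use three immediate properties: $\mathrm{top}_b$ is monotone in the set, it is subadditive over unions, and $\mathrm{top}_{rb}\le r\cdot\mathrm{top}_b$ for every positive integer $r$.

**Proof of Lemma 4.** We first show that any $n$ periods earn at most $4\,\mathrm{top}_n(X)$ from a set $X$ of bidders.

Let $z_k$ be the largest ratio $p/y_k$ among the prices $p<2y_k$ posted in these periods, or 0 if there are none. A bidder at level $k$ pays at most $z_ky_k$. Each $z_k$ is at most 2. Each price contributes at most $2+1+\frac12+\dots=4$ to $\sum_kz_k$, so this sum is at most $4n$. The revenue is thus at most
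$$\sum_kz_kw_k(X)\le2\,\mathrm{top}_{2n}(X)\le4\,\mathrm{top}_n(X).$$

We now split the bidders by the length of their windows.

- *Bidders with $\ell_i\le3$.* Those who arrive in the same period can buy in only 3 periods. Summing over arrival periods, they pay at most $12A$.
- *Bidders with $4b\le\ell_i<8b$, where $b=2^c$ and $c<K$.* Those who arrive in the same block of length $b$ can buy in only $9b$ periods. Summing over blocks, they pay at most $36F_c(4)$.
- *Bidders with $\ell_i\ge4\cdot2^K$.* These exist only if $2^K<\Delta$, in which case $2^K\ge L$. Their total weight is then $F_K(4)$, and they pay at most twice that.

Adding these bounds completes the proof. ∎

**Proof of Lemma 5.** Myopic earns at least $A$, since the bidders who arrive in period $t$ are all waiting in that period.

Consider Sweep$(c)$ and an index $j$ with the chosen residue. The price is $\infty$ throughout $B_j$ and $B_{j+1}$. Hence $X$ contains
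$$X'=\{i:s_i\in B_j,\ \ell_i\ge4b\},$$
and the windows of $X'$ cover $B_{j+2}$. Also, every member of $X$ has $\ell_i\ge b$. We claim that the revenue in $B_{j+2}$ is at least
$$\tfrac18\Big(\mathrm{top}_b(X')-\tfrac18\mathrm{top}_b(X)\Big).\tag{5}$$

This is trivial if $X$ is empty. If a finite price is posted in all $b$ periods, then the revenue is at least $b\theta=\frac18\mathrm{top}_b(X)$, which suffices.

Otherwise, $\infty$ is posted in some period of $B_{j+2}$. Take any level $k$ with $w_k(X')\ge\theta$. While its members are waiting, the policy posts one of $y_k,\dots,y_L$, and of these they accept only $y_k$. So they all pay $y_k$ before $\infty$ is posted. The revenue is then at least
$$\mathrm{top}_b(X')-b\theta=\mathrm{top}_b(X')-\tfrac18\mathrm{top}_b(X).$$
Since revenue is also nonnegative, it is at least (5).

Each $j$ has the chosen residue with probability $1/3$. Therefore Sweep$(c)$ earns at least $\frac1{24}F_c(4)-\frac1{192}F_c(1)$ in expectation.

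For $c\ge2$, split each block of length $b$ into four blocks of length $b/4$. The three properties of $\mathrm{top}$ give $F_c(1)\le4F_{c-2}(4)$. Similarly $F_1(1)\le2A$, and $F_0(1)=A$ by definition. Thus $\sum_cF_c(1)\le3A+4F$, and the expected revenues sum to at least
$$A+\frac F{24}-\frac{3A+4F}{192}=\frac{63}{64}A+\frac F{48}.\qquad∎$$

## Appendix E: Proofs from Section 5

**Proof of Theorem 5(a).** We use a random tree of the kind in Bansal et al. (2010). Rescale so that $y_L\le1$. A batch with value $y$ and *size* $a\ge1$ consists of $\lceil a/y\rceil$ identical bidders, so its total value lies in $[a,2a]$.

Let $n=32L^2$, and let $J\in\{0,\dots,n^2\}$ satisfy $\Pr[J\ge j]=(1-1/n)^j$ for $j\le n^2$. Then $n-2\le\mathbb E[J]\le n-1$. Define random nested instances recursively.

- $I_1$ is a one-period batch with value $y_1$ and size 1.
- $I_k$ has a *root* batch with value $y_k$ and size $n^{k-1}$. Its window consists of one period followed by $n^2$ slots, each as long as $I_{k-1}$. For an independent draw of $J$, the first $J$ slots hold independent copies of $I_{k-1}$.

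We use the instance $I_L$. For prices in $\{y_1,\dots,y_L,\infty\}$, a batch *scores* its size if the lowest price in its window equals its value.

*The optimum.* Let $n^{k-1}R_k$ be the expected maximum total score on $I_k$, so that $\mathbb E[\mathsf{OPT}]\ge n^{L-1}R_L$. The expected total size of $I_k$ is at most $kn^{k-1}$, so $1\le R_k\le k$. Write $R=R_{k-1}$. Choosing the better of the root and the copies, and applying Jensen's inequality,
$$\begin{aligned}R_k\ge\mathbb E\max\{1,JR/n\}&\ge R-\frac{2R}n+\frac12\Pr\Big[J\le\frac n{2R}\Big]\\&\ge R-\frac1{16R}+\frac{1-e^{-1/(2R)}}2\ \ge\ R+\frac1{8R}.\end{aligned}$$
The last step uses $1-e^{-x}\ge3x/4$ for $0\le x\le1/2$. Hence $R_k^2\ge R_{k-1}^2+1/4$, and $R_L\ge\sqrt L/2$.

*Online scores.* Fix a deterministic algorithm with prices in $\{y_1,\dots,y_L,\infty\}$. Take a copy of $I_k$ and a period $t$ in its window, and count only those of its batches whose windows end at $t$ or later. We claim that their expected score, given the arrivals through $t$, is at most $n^{k-1}$.

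This is clear for $k=1$. For $k>1$, let $\sigma$ be the first period of the copy's window with a price below $y_k$. If there is none, only the root can score.

Otherwise, the root does not score, and neither does any batch ending before $\sigma$. Condition on the arrivals through the stopping time $\max\{\sigma,t\}$. By induction, the copy of $I_{k-1}$ in progress, if any, contributes at most $n^{k-2}$ in expectation. The same holds for each later copy, and the expected number of later copies is at most $n-1$. This proves the claim.

*Online revenue.* Rounding prices up into $\{y_1,\dots,y_L,\infty\}$ loses no revenue on this instance. A batch of value $y_k$ that pays the price $y_{k-d}$ yields at most $2^{1-d}$ times its size. It scores for the online algorithm that raises every price by $d$ levels, where levels above $L$ mean $\infty$. By the claim,
$$\mathbb E[\mathsf{ALG}]\le\sum_{d\ge0}2^{1-d}n^{L-1}=4n^{L-1}.$$
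By Yao's principle and (2), the competitive ratio is at least $\sqrt L/8\ge\sqrt q/12$. ∎

**Proof of Theorem 5(b).** We proceed in three steps.

*Rounding the optimum.* For a price $p$, let $\kappa(p)$ be the least level $k$ with $p<2y_k$, or $L+1$ if there is none. Fix an optimal sequence $(p_t^*)$ for each instance. If bidder $i$ pays $p$, then $d=k_i-\kappa(p)$ is nonnegative and $p\le2^{1-d}w_i$. Since $\sum_{d\ge0}2^{1-d}=4$, the buyers with some common value of $d$ have total weight at least $\mathsf{OPT}/4$.

For this $d$, let $\mu_i$ be the minimum of $\kappa(p_t^*)+d$ over the window of bidder $i$. As $\kappa$ is nondecreasing,
$$\sum_iw_i\,\mathbb 1[\mu_i=k_i]\ge\mathsf{OPT}/4.\tag{6}$$

*A policy for a known distribution.* Fix a finitely supported distribution over nested instances. We let statistics of the offline solution guide the policy, as is done in online matching (Manshadi et al. 2012). Let $\mathcal F_t$ be the information about the bidders who have arrived by period $t$. For $t\ge s_i$, define
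$$Z_t(i)=\Pr[\mu_i\ge k_i\mid\mathcal F_t],\qquad z_i=Z_{s_i}(i),\qquad x_i=\Pr[\mu_i=k_i\mid\mathcal F_{s_i}].$$

The policy draws one uniform $U\in(0,1)$, and *selects* bidder $i$ on arrival if $z_i-x_i<U\le z_i$. Bidders who arrive together have the same window, and hence the same $\mu_i$. So those selected in one period share a level $k$. The policy posts $y_k$ in that period, and posts $\infty$ in periods when nobody is selected.

Suppose that $i$ is selected, and that a lower price is posted in a later period $t$ of her window because some bidder $j$ is selected. Then $k_j<k_i$, and nestedness gives $\mu_j\ge\mu_i$. Therefore
$$U>z_j-x_j=\Pr[\mu_j>k_j\mid\mathcal F_t]\ge Z_t(i).$$
So a selected bidder $i$ pays $w_i$ whenever $Z_t(i)\ge U$ throughout her window.

Condition on $\mathcal F_{s_i}$ and on $U=u<z_i$. Doob's maximal inequality, applied to the nonnegative martingale $1-Z_t(i)$, shows that this event has probability at least
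$$1-\frac{1-z_i}{1-u}\ge z_i-u.$$
Integrating over $u\in(z_i-x_i,z_i)$, her conditional expected payment is at least $w_ix_i^2/2$.

Let $W=\mathbb E\sum_iw_i$. By (6), $\mathbb E\sum_iw_ix_i\ge\mathbb E[\mathsf{OPT}]/4$. By the Cauchy–Schwarz inequality, the policy earns at least $\mathbb E[\mathsf{OPT}]^2/(32W)$. Meanwhile, the best fixed price among $y_1,\dots,y_L$ earns at least $W/L$. The larger of these two amounts is at least their geometric mean, which by (2) is
$$\frac{\mathbb E[\mathsf{OPT}]}{\sqrt{32L}}\ge\frac{\mathbb E[\mathsf{OPT}]}{8\sqrt q}.$$

*Removing the distribution.* Restrict prices to $\{y_1,\dots,y_L,\infty\}$. On any finite family of nested instances, the zero-sum game with payoff $8\sqrt q\,\mathsf{ALG}-\mathsf{OPT}$ is finite. By the minimax theorem and the previous step, some randomized algorithm is $8\sqrt q$-competitive on the whole family.

Describe a randomized algorithm by its distribution for the next price after each history of arrivals and past prices. These descriptions form a product of simplices, which is compact. The expected revenue on one instance is a polynomial in finitely many coordinates, so being $8\sqrt q$-competitive on that instance is a closed condition. Every finite collection of these conditions can be met, and hence all of them can be met at once. ∎

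**Proof of Theorem 5(c).** For each power of two $b\le\Delta$, consider the bidders with $b\le\ell_i<2b$. Each of their windows contains a multiple of $b$. Group them by the first such multiple $\tau$. The windows of a group lie within the range $(\tau-2b,\tau+2b)$.

Groups with the same $b$ and the same residue of $\tau/b$ modulo 4 have disjoint ranges. This partitions the groups into at most $4(1+\log_2\Delta)$ families. Choose one family uniformly at random, and price each of its groups separately within its range.

For a group, let $\mathsf{OPT}^-$ be its optimum when the windows are cut to end at $\tau$. Let $\mathsf{OPT}^+$ be its optimum when they are cut to start at $\tau$. The lowest price of a window occurs in one of these two parts, so any price sequence earns at most $\mathsf{OPT}^-+\mathsf{OPT}^+$ from the group. With $\alpha=8\sqrt q$, we have two options.

- The windows cut to end at $\tau$ are nested. Running the algorithm of part (b) on them, and posting $\infty$ after $\tau$, earns at least $\mathsf{OPT}^-/\alpha$ in expectation.
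- The whole group is known in period $\tau$. Posting $\infty$ before $\tau$, and optimal prices from then on, earns $\mathsf{OPT}^+$ from the group.

Taking the first option with probability $\alpha/(\alpha+1)$ earns at least $(\mathsf{OPT}^-+\mathsf{OPT}^+)/(\alpha+1)$ in expectation. Summing over the groups and averaging over the families completes the proof. ∎
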